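# Plurality is Asymptotically the Most Informative Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y^n$ be a noisy copy of a string $X^n$ of fair bits, with correlation $\rho\in(0,1)$ in each coordinate. How much information about $Y^n$ can an $M$-valued function of $X^n$ carry? For $M=2$ the answer is given by the recently proved Courtade–Kumar conjecture. For large $M$ it was known to first order. We determine it up to a vanishing additive error: the supremum over all dimensions and all functions is
$$\rho^2\Big(\ln M-\tfrac12\ln(4\pi\ln M)+\gamma-\tfrac12\Big)-\tfrac12\ln(1-\rho^2)+o(1),$$
where $\gamma$ is Euler's constant. At every noise level this value is attained by plurality, which reports the one among $M$ blocks that has the most ones. Plurality is optimal to the same precision for sequential prediction under quadratic loss. We also consider arbitrary finite memoryless sources, channels with positive transition probabilities, and proper losses. There the value of the best advice is $\eta(\ln M-\frac12\ln\ln M)+O(1)$, whenever the single-letter constant $\eta$ is positive and finite.

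## I. Introduction and Problem Statement

Let $X^n$ be uniform on $\{-1,1\}^n$, and let $Y^n$ be obtained by flipping each coordinate independently with probability $\alpha\in(0,\frac12)$. Put $\rho:=1-2\alpha$. All logarithms are natural. Given $f:\{-1,1\}^n\to[M]$, we call $U=f(X^n)$ the *advice*, and we study
$$\mathsf I_M(\rho):=\sup_n\max_f I(f(X^n);Y^n). \tag{1}$$

Courtade and Kumar [1] conjectured that a dictator $f(x^n)=x_1$ is optimal when $M=2$. Several proofs appeared in 2026 [2]–[6]. For $M=2^k$ the obvious candidate is to report $k$ coordinates, but this is not optimal in general. Chandar and Tchamkerten [7] gave counterexamples with $k\ge11$, and Mahdavifar and Beirami [4] gave one for every $k\geq 8$. The strong data processing inequality [8], [9] yields $\mathsf I_M(\rho)\le\rho^2\ln M$, and the positive-rate asymptotics of [7] show that this is tight to first order. To our knowledge, no lower-order term of (1) had been determined.

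Weinberger and Shayevitz [10] recast the question as one of sequential prediction. A predictor who knows $U$ and $Y^{k-1}$ announces a distribution $q$ for $Y_k$, and pays $\ell(Y_k,q)\ge0$. The loss $\ell$ is *proper* if announcing the true distribution minimizes the expected payment. We assume that it is finite whenever $q$ has full support. Let $\pi$ be the law of $Y_1$, let $Q_k$ be the law of $Y_k$ given $(U,Y^{k-1})$, and set
$$g(q):=\sum_y q(y)\,[\ell(y,\pi)-\ell(y,q)]\ \ge 0 .$$
The advice reduces the total expected loss by
$$\mathsf G(f):=\sum_{k=1}^n\mathbb E\,g(Q_k). \tag{2}$$
We identify a distribution on $\{-1,1\}$ with its mean $m$. For logarithmic loss, $\mathsf G(f)=I(U;Y^n)$ and $g$ is the function
$$\mathsf d(m):=\frac{1+m}2\ln(1+m)+\frac{1-m}2\ln(1-m)=\sum_{j\ge1}\frac{m^{2j}}{2j(2j-1)} . \tag{3}$$
For quadratic loss, $g(m)=m^2/4$, and $n/4-\mathsf G(f)$ is the sequential mean squared error (SMSE) $\mathsf M(Y^n|U)$ of [10].

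It was shown in [10] that, for one bit of advice under quadratic loss, majority beats dictator when the noise is weak and loses to it when the noise is strong. That paper conjectured that no sequence of Boolean functions is optimal at all noise levels. It also asked what happens for non-Boolean functions and for other proper losses.

We answer these last two questions for large $M$, and in doing so evaluate (1) up to $o(1)$. The picture is simpler than for one bit. A single family, the many-valued analogue of majority, is asymptotically optimal at every noise level, under both logarithmic and quadratic loss.

## II. Results

Split $n=MN$ bits into $M$ blocks of length $N$. The *plurality* function $\mathsf{Plu}_{M,N}$ returns the index of the block with the largest sum, with ties going to the smallest index. For $M=2$ it is a majority function, after negating the second block. Define
$$A_M(\rho):=\rho^2\Big(\ln M-\tfrac12\ln(4\pi\ln M)+\gamma-\tfrac12\Big)-\tfrac12\ln(1-\rho^2). \tag{4}$$

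**Theorem 1 (Binary symmetric case).** *Fix $\rho\in(0,1)$. For every $n$ and every $M$-valued $U=f(X^n)$,*
$$I(U;Y^n)\le A_M(\rho)-\frac{\rho^2}{2}\big(\ln M-H(U)\big)-\frac{\rho^2(1-\rho^2)}{24}\sum_{k=1}^n\mathbb E\big[(\mathbb E[X_k|U])^4\big]+o(1). \tag{5}$$
*For plurality,*
$$\liminf_{N\to\infty}I\big(\mathsf{Plu}_{M,N}(X^{MN});Y^{MN}\big)\ge A_M(\rho)-o(1). \tag{6}$$
*The $o(1)$ terms depend only on $M$ and $\rho$, and vanish as $M\to\infty$. In particular, $\mathsf I_M(\rho)=A_M(\rho)+o(1)$.*

No assumption is made on the dimension, the balance, or the influences of $f$. The two subtracted terms in (5) show that any function within $o(1)$ of the optimum is asymptotically balanced, and that its correlations with individual coordinates vanish in the fourth moment.

**Corollary 2.** *Let $\ell$ be a proper loss such that $g(m)\le c\,\mathsf d(m)$ for $|m|\le\rho$, and $g(m)/\mathsf d(m)\to c>0$ as $m\to0$. Then $\sup_{n,f}\mathsf G(f)=cA_M(\rho)+o(1)$, and $\mathsf{Plu}_{M,N}$ attains this value up to $o(1)$ as $N\to\infty$. In particular, for quadratic loss,*
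$$\inf_{n,f}\Big[\mathsf M(Y^n|f(X^n))-\frac n4\Big]=-\frac12A_M(\rho)+o(1).$$

The first two terms of (4) are not special to the binary symmetric channel or to these losses. Let $X^n$ be i.i.d. with a law $P$ of full support on a finite alphabet. Let $Y^n$ be its image under a memoryless channel $W$ with a finite output alphabet. Definition (2) applies with $\pi=PW$. Put
$$\eta:=\sup_{R\ne P}\frac{g(RW)}{D(R\|P)} .$$
For logarithmic loss, $\eta$ is the strong data processing constant of [8], [9].

**Theorem 3 (General case).** *Suppose that $W(y|x)>0$ for all $x,y$, and let $\ell$ be a proper loss with $0<\eta<\infty$. Then, as $M\to\infty$,*
$$\sup_n\max_f\mathsf G(f)=\eta\Big(\ln M-\tfrac12\ln\ln M\Big)+O(1). \tag{7}$$
*This value is attained, up to $O(1)$, by reporting the one among $M$ disjoint blocks on which a suitable additive score is largest.*

Some condition on $W$ is needed. For fair bits sent over an erasure channel, under logarithmic loss, $k$ coordinates achieve exactly $\eta\ln 2^k$.

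**Remark 4.** The value $A_M(\rho)+o(1)$ is also the optimum when $(X_k,Y_k)$ are i.i.d. standard Gaussian pairs with correlation $\rho$. The lower bound is contained in the proof of (6). For the upper bound, change $f$ on a set of small probability so that its discontinuities form a null set. Since $U$ has finite range, this changes the information arbitrarily little. Now apply $f$ to normalized sums of bits. The central limit theorem and Lemma 14 show that its information is at most $\mathsf I_M(\rho)$.

Several ingredients have precedents. Reporting the index of the largest of many samples was used by Hadar and Shayevitz [11] to estimate a correlation. Differentiating along the noise is the method of Bakry and Ledoux [12], and was brought to the Courtade–Kumar problem by Chen, Gohari and Nair [13]. The term $\frac12\ln\ln M$ comes from a local limit estimate, as does the redundancy term in lossy source coding [14]. The main new step is Proposition 7, a sharp level-one inequality for *partitions* of a biased cube.

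Throughout, $L:=\ln M$. We write $\varphi$, $\Phi$ and $\bar\Phi=1-\Phi$ for the standard Gaussian density, distribution function and tail. Values of $U$ that have probability zero are discarded.

## III. Proof of the Binary Symmetric Case Theorem

To prove (5), we reveal $X^n$ gradually by raising the squared correlation $t$ from $0$ to $\rho^2$. The rate at which $U$ loses entropy is controlled by the information that it still holds about individual coordinates. Given the noisy observation, these coordinates are independent, so Proposition 7 bounds that information in terms of the remaining entropy. The resulting differential inequality integrates to (4). The bound (6) is a Gaussian computation.

Let $Y_t^n$ be the channel output at correlation $\sqrt t$. Define
$$H(t):=H(U|Y_t^n),\qquad m_k:=\mathbb E[X_k\,|\,U,(Y_{t,j})_{j\ne k}],\qquad \Delta(t):=\sum_k\mathbb E\,m_k^4 .$$
By Jensen's inequality, $\Delta(t)\ge\Delta(0)=\sum_k\mathbb E[(\mathbb E[X_k|U])^4]$.

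**Lemma 5.** *For $0<t\le\rho^2$,*
$$-(1-t)H'(t)\le\sum_{k}I(U;X_k|Y_t^n)-\frac{(1-t)^2}{12}\Delta(t). \tag{8}$$
*Moreover, $\big|\mathbb E[X_k|U,Y_t^n]-\mathbb E[X_k|Y_t^n]\big|\le2|m_k|$.*

*Proof.* See Appendix A.

The next lemma locates the posterior probability of the true advice.

**Lemma 6.** *Suppose that $H(U)\ge L-\sqrt L$. Let $\lambda^{(t)}:=-\ln P_{U|Y_t^n}(U|Y_t^n)$ and $\Lambda_t:=(1-3L^{-1/4})(1-t)L$. Then, uniformly in $n$, $f$ and $t\le\rho^2$,*
$$\mathbb P\big[\lambda^{(t)}\notin[\Lambda_t,2L]\big]=O(L^{-1/4}).$$

*Proof.* See Appendix A.

**Proposition 7 (Level-one inequality for partitions).** *Fix $\rho<1$, $\kappa>0$ and $C_0\ge1$. Let $X^n$ have independent $\pm1$ coordinates with $|\mathbb EX_k|\le\rho$, and let $U$ be any function of $X^n$. Write*
$$p_u:=\mathbb P[U=u],\qquad \lambda_u:=\ln(1/p_u),\qquad \delta_{u,k}:=\mathbb E[X_k|U=u]-\mathbb EX_k .$$
*Then, as $\Lambda\to\infty$,*
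$$\sum_kI(U;X_k)-\kappa\sum_k\mathbb E\,\delta_{U,k}^4\le H(U)-\tfrac12\ln(4\pi\Lambda)+\gamma+\mathbb P\big[\lambda_U\notin[\Lambda,C_0\Lambda]\big]\ln\Lambda+o(1), \tag{9}$$
*where the $o(1)$ term depends only on $\Lambda,\rho,\kappa,C_0$.*

Section IV is devoted to its proof. We can now prove the upper bound.

*Proof of (5).* Note that
$$\Big(\frac{H(t)}{1-t}\Big)'=\frac{(1-t)H'(t)+H(t)}{(1-t)^2}. \tag{10}$$

First suppose that $H(U)<L-\sqrt L$. The $X_k$ are independent given $Y_t^n$, so $\sum_kI(U;X_k|Y_t^n)\le H(t)$. By (8), the quantity (10) is at least $\Delta(0)/12$. Integrating, and using $I(U;Y^n)=H(0)-H(\rho^2)$, we get
$$I(U;Y^n)\le\rho^2H(U)-\frac{\rho^2(1-\rho^2)}{12}\Delta(0).$$
Here $H(U)\le L-\frac12\sqrt L-\frac12(L-H(U))$, and $\rho^2(L-\frac12\sqrt L)\le A_M(\rho)$ for large $M$. This gives (5).

Now suppose that $H(U)\ge L-\sqrt L$. Apply Proposition 7 to the law of $X^n$ given $Y_t^n=y^n$, with
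$$\Lambda=\Lambda_t,\qquad C_0=\frac4{1-\rho^2},\qquad\kappa=\frac{(1-\rho^2)^2}{384},$$
and average over $y^n$. For large $M$ we have $C_0\Lambda_t\ge2L$, so by Lemma 6 the probability term in (9) contributes $O(L^{-1/4}\ln L)$. By Lemma 5, the fourth-moment term is at most $16\kappa\Delta(t)\le(1-t)^2\Delta(t)/24$. Thus, uniformly in $t\le\rho^2$,
$$\sum_kI(U;X_k|Y_t^n)\le H(t)-\tfrac12\ln\big(4\pi(1-t)L\big)+\gamma+\frac{(1-t)^2}{24}\Delta(t)+o(1).$$
Combining this with (8) and (10),
$$\Big(\frac{H(t)}{1-t}\Big)'\ge\frac{\frac12\ln(4\pi L)+\frac12\ln(1-t)-\gamma-o(1)}{(1-t)^2}+\frac{\Delta(0)}{24}.$$
With $\tau=\rho^2$,
$$\int_0^\tau\frac{dt}{(1-t)^2}=\frac{\tau}{1-\tau},\qquad\int_0^\tau\frac{\ln(1-t)}{(1-t)^2}\,dt=\frac{\tau+\ln(1-\tau)}{1-\tau}.$$
Hence
$$H(0)-H(\tau)\le\tau\Big(H(U)-\tfrac12\ln(4\pi L)+\gamma-\tfrac12\Big)-\tfrac12\ln(1-\tau)-\frac{\tau(1-\tau)}{24}\Delta(0)+o(1).$$
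Since $H(U)\le L$, this implies (5). ∎

*Proof of (6).* As $N\to\infty$, the normalized block sums of $X^n$ and $Y^n$ converge in law to i.i.d. standard Gaussian pairs $(G_u,G_u')$, $u\in[M]$, with correlation $\rho$. Let $U^*=\arg\max_uG_u$ and $G_*=\max_uG_u$. Ties have probability zero in the limit. By data processing and Lemma 14, the left side of (6) is at least $I(U^*;G_1',\dots,G_M')$.

Given $U^*=u$, the variable $G'_u$ has mean $\mu=\rho\,\mathbb EG_*$ and variance $v=1-\rho^2+\rho^2\operatorname{Var}G_*$. Discard the other coordinates. Since the Gaussian law maximizes entropy for a given variance,
$$I(U^*;G_1',\dots,G_M')\ge D\big(P_{G'_u|U^*=u}\,\|\,\mathcal N(0,1)\big)\ge\tfrac12(\mu^2+v-1-\ln v).$$
By Lemma 15, $\frac12(\mathbb EG_*)^2=L-\frac12\ln(4\pi L)+\gamma+o(1)$ and $v=1-\rho^2+o(1)$. The right side is therefore $A_M(\rho)+o(1)$. ∎

*Proof of Corollary 2.* Let $\mu_k(u):=\mathbb E[Y_k|U=u,Y^{k-1}]$, which lies in $[-\rho,\rho]$. Since $I(U;Y^n)=\sum_k\mathbb E\,\mathsf d(\mu_k(U))$, we have $\mathsf G(f)\le cI(U;Y^n)$, and (5) gives the upper bound.

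For the lower bound, recall that $g\geq 0$ and $g/\mathsf d\to c$ at zero. In view of (6), it suffices to show that for $\mathsf{Plu}_{M,N}$, with $M$ and $\varepsilon>0$ fixed,
$$\sum_k\mathbb E\big[\mathsf d(\mu_k(U));\ |\mu_k(U)|>\varepsilon\big]\to0\qquad(N\to\infty). \tag{11}$$

Fix $u$, and let $p_k=\mathbb P[U=u|Y^k]$. Bayes' rule gives $p_k=p_{k-1}(1+\mu_k(u)Y_k)$. Consequently,
$$\mathbb E[p_k\ln p_k-p_{k-1}\ln p_{k-1}\,|\,Y^{k-1}]=p_{k-1}\mathsf d(\mu_k(u)). \tag{12}$$
Also, $p_{k-1}|\mu_k(u)|=\rho\,|\mathbb E[X_k\mathbf 1\{U=u\}|Y^{k-1}]|$. This is at most the conditional probability that flipping $X_k$ changes $U$. Such a change requires the sum of the other bits in that block to be within $1$ of the largest competing block sum. Given $Y^{k-1}$, the bits are independent with variances at least $1-\rho^2$, so by Lemma 11 this probability is at most $C/\sqrt N$.

Thus $|\mu_k(u)|>\varepsilon$ forces $p_{k-1}<\vartheta:=C/(\varepsilon\sqrt N)$. Let $T$ be the first time at which $p_T<\vartheta$. Summing (12) over $k>T$, we find that for large $N$ the value $u$ contributes at most
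$$\mathbb E[p_n\ln p_n-p_T\ln p_T;\ T<n]\le\vartheta\ln(1/\vartheta)$$
to the sum in (11). This proves (11).

Finally, quadratic loss satisfies the hypotheses with $c=\frac12$, by (3). ∎

## IV. Proof of the Level-One Inequality

We compare each level set of $U$ with the product measure that has the same marginals. This attaches a small halfspace to each level set. Treating the level sets separately would give (9) with $1$ in place of $\gamma$, and the constant $1$ corresponds to disjoint halfspaces. We show that the halfspaces must overlap asymptotically at least as much as independent events do. To see this, we freeze all coordinates except for a fraction of order $1/\Lambda$. Only boundedly many halfspaces then remain relevant, and these can be replaced by Gaussian ones.

We start with some moment estimates.

**Lemma 8.** *Let $\mu_0,\mu_1$ be laws on $\{-1,1\}$ with means $b$ and $b+\delta$, where $|b|\le\rho$. Let $z=\ln(\mu_1/\mu_0)$ and $d=D(\mu_1\|\mu_0)$. The following hold with constants depending only on $\rho$.*

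1. *$\delta^2/2\le d=O(\delta^2)$.*
2. *Under $\mu_1$, $z$ has mean $d$, variance $2d+O(|\delta|^3)$, and third absolute central moment $O(|\delta|^3)$.*
3. *If $|\delta|\le(1-\rho)/2$, then $|z|=O(|\delta|)$, and under $\mu_0$, $z$ has mean $-d+O(|\delta|^3)$ and variance $2d+O(|\delta|^3)$.*

*Proof.* See Appendix A.

The Gaussian input is an asymptotic one-sided version of Šidák's inequality [15]. For a common threshold, Mulgund [16] proved exact comparisons in resolving the weak simplex conjecture. Exponentially tilted half-lines, which we use in the proof, also appear in that work. We need unequal thresholds, but only large ones.

**Lemma 9.** *For every $\varepsilon>0$ there is $\theta_0$ with the following property. If $G_1,\dots,G_N$ are jointly Gaussian standard normal variables with arbitrary correlations, and $\theta_j\ge\theta_0$ for all $j$, then*
$$\mathbb P[G_j\le\theta_j\text{ for all }j]\ge\exp\Big(-(1+\varepsilon)\sum_j\bar\Phi(\theta_j)\Big).$$

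*Proof.* See Appendix A.

Now take the setting of Proposition 7. All asymptotics in this section are as $\Lambda\to\infty$, uniformly in $n$, in the law $\nu$ of $X^n$, and in $U$. Let $\nu_u$ be the product measure with the same marginals as $\nu(\cdot|U=u)$, and put
$$Z_u:=\ln\frac{\nu_u(X^n)}{\nu(X^n)}=\sum_kz_{u,k}(X_k),\qquad D_u:=D(\nu_u\|\nu),\qquad S_u:=\sum_k\delta_{u,k}^4 .$$
The value $Z_u=-\infty$ is allowed. We have $\sum_kI(U;X_k)=\sum_up_uD_u$. Since $Z_u$ is a sum of functions of single coordinates,
$$D_u=\mathbb E[Z_u|U=u]\le\ln\mathbb E[e^{Z_u}|U=u]\le\lambda_u. \tag{13}$$

Call $u$ *good* if
$$\Lambda\le\lambda_u\le C_0\Lambda,\qquad S_u\le\sqrt\Lambda,\qquad D_u\ge\lambda_u-\sqrt\Lambda .$$
For good $u$, Lemma 8 and the Cauchy–Schwarz inequality give
$$\sum_k|\delta_{u,k}|^3\le(2D_uS_u)^{1/2}=O(\Lambda^{3/4}).$$
So under $\nu_u$, the sum $Z_u$ has variance $\sigma_u^2=2\lambda_u+O(\Lambda^{3/4})$, and the third absolute central moments of its terms add up to $O(\Lambda^{3/4})$. Lemma 12 then yields, uniformly in $a$,
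$$\mathbb P[Z_u>a]\le(1+o(1))\frac{e^{-a}}{\sqrt{4\pi\Lambda}}. \tag{14}$$
Define $a_u(s):=\lambda_u-\frac12\ln(4\pi\Lambda)+s$, and the halfspaces $\mathcal H_u(s):=\{Z_u>a_u(s)\}$. By (14), uniformly in $s$ and in good $u$,
$$\mathbb P[\mathcal H_u(s)]\le(1+o(1))\,p_ue^{-s}. \tag{15}$$

**Lemma 10.** *For each fixed $s\in\mathbb R$,*
$$\mathbb P\Big[\bigcup_{u\text{ good}}\mathcal H_u(s)\Big]\le1-\exp(-e^{-s})+o(1).$$

*Proof.* We omit $s$ from the notation. Fix $\varepsilon>0$ and a large constant $K\ge9\theta_0^2$, with $\theta_0$ from Lemma 9. The $o(1)$ terms in this proof may depend on $s$, $\varepsilon$ and $K$.

*Step 1: choosing the free coordinates.* Put each $k$ in a set $J$ independently with probability $K/\Lambda$. Write $Z_u=Z_u'+Z_u''$, where $Z'_u$ is the part of the sum over $J$. Let $v_u$ be the variance of $Z_u'$ under $\nu_u$.

Let $u$ be good. As a function of $J$, the quantity $v_u$ has mean $K\sigma_u^2/\Lambda$ and variance $O(KS_u/\Lambda)=o(1)$. Also, $\sum_{k\in J}|\delta_{u,k}|^3$ has mean $O(K\Lambda^{-1/4})$. Call a good $u$ *regular* if
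$$K\le v_u\le3C_0K,\qquad\sum_{k\in J}|\delta_{u,k}|^3\le\Lambda^{-1/8}.$$
By the inequalities of Chebyshev and Markov, each good $u$ is regular with probability $1-o(1)$. We may therefore fix a set $J$ for which the good but irregular values have total mass $\sum p_u=o(1)$. By (15), their halfspaces have total probability $o(1)$. From now on we consider only regular $u$.

By Lemma 8, the terms of $Z_u'$ are uniformly $o(1)$. Its mean is $v_u/2+o(1)$ under $\nu_u$. Under $\nu$, its mean is $-v_u/2+o(1)$ and its variance is $v_u+o(1)$.

*Step 2: truncation.* Removing $J$ lowers the variance $\sigma_u^2$ by at most $3C_0K$, so (14) also holds for $Z_u''$. The event $\mathcal E_u:=\{Z_u'\notin(0,v_u]\}$ depends only on $X_J$. Conditioning on $X_J$, and then applying Chebyshev's inequality under $\nu_u$, we get for large $\Lambda$
$$\mathbb P[\mathcal H_u\cap\mathcal E_u]\le(1+o(1))p_ue^{-s}\,\mathbb E[e^{Z_u'};\mathcal E_u]=(1+o(1))p_ue^{-s}\nu_u(\mathcal E_u)\le\frac{5p_ue^{-s}}K. \tag{16}$$
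Define
$$\mathcal H_u^*:=\big\{Z_u''\ge a_u-v_u,\ \ Z_u'>\max(a_u-Z_u'',0)\big\}.$$
Then $\mathcal H_u\setminus\mathcal E_u\subset\mathcal H_u^*\subset\mathcal H_u$. By (16),
$$\mathbb P\Big[\bigcup_{u\text{ good}}\mathcal H_u\Big]\le\mathbb P\Big[\bigcup_{u\text{ regular}}\mathcal H_u^*\Big]+\frac{5e^{-s}}K+o(1). \tag{17}$$

*Step 3: Gaussian approximation.* Condition on $X_{J^c}$, and call $u$ *active* if $Z_u''\ge a_u-v_u$. If $u$ is inactive, then $\mathcal H_u^*$ cannot occur. If $u$ is active, then $\mathcal H_u^*$ says that $Z_u'$ exceeds a fixed number in $[0,v_u]$. Let $\widetilde Z_u$ be $Z_u'$ standardized under $\nu$. By Step 1, for active $u$ and large $\Lambda$,
$$\mathcal H_u^*=\{\widetilde Z_u>\theta_u\},\qquad \sqrt K/3\le\theta_u\le3\sqrt{C_0K}.$$
Let $q_u$ be the conditional probability of $\mathcal H_u^*$, and let $q=\sum_uq_u$. By Lemma 11, every active $u$ satisfies $q_u=(1+o(1))\bar\Phi(\theta_u)\ge q_0$, for a constant $q_0=q_0(K,C_0)>0$. We claim that, uniformly in $X_{J^c}$,
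$$\mathbb P[\text{no }\mathcal H_u^*\text{ occurs}\,|\,X_{J^c}]\ge e^{-(1+2\varepsilon)q}-e^{-K}-o(1). \tag{18}$$

This is trivial when $q>K$. When $q\le K$, there are at most $K/q_0$ active values. The vector $(\widetilde Z_u)_{u\text{ active}}$ then has bounded dimension, and it is a sum of independent centered vectors that are uniformly $o(1)$.

It follows that the left side of (18) is within $o(1)$ of the corresponding probability for a Gaussian vector with the same covariance. Indeed, from any sequence of instances we can extract a subsequence along which the dimension is constant, and the covariances and thresholds converge. Lindeberg's theorem applies along this subsequence. The boundary of the limiting orthant is a null set, because each coordinate has variance one.

Since $\theta_u\ge\theta_0$, Lemma 9 now gives (18).

*Step 4: averaging.* By (15), $\mathbb Eq\le(1+o(1))e^{-s}$. Average (18), use Jensen's inequality, and substitute into (17):
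$$\mathbb P\Big[\bigcup_{u\text{ good}}\mathcal H_u\Big]\le1-\exp\big(-(1+2\varepsilon)e^{-s}\big)+e^{-K}+\frac{5e^{-s}}K+o(1).$$
Let $\Lambda\to\infty$, then $K\to\infty$, and then $\varepsilon\to0$. ∎

*Proof of Proposition 7.* Let $\Xi:=Z_U-\lambda_U+\frac12\ln(4\pi\Lambda)$ when $U$ is good, and $\Xi:=-\infty$ otherwise. The event $\{\Xi>s\}$ is contained in the union in Lemma 10. By (15), its probability is also at most $2e^{-s}$ for large $\Lambda$.

Fix $B>0$, and let $V$ have the Gumbel distribution function $\exp(-e^{-s})$, whose mean is $\gamma$. By Lemma 10 and dominated convergence,
$$\mathbb E\max(\Xi,-B)=-B+\int_{-B}^\infty\mathbb P[\Xi>s]\,ds\le\mathbb E\max(V,-B)+o(1). \tag{19}$$

Put $\Gamma_u:=D_u-\kappa S_u-\lambda_u+\frac12\ln(4\pi\Lambda)$. For large $\Lambda$, (13) gives the following three bounds.

- If $u$ is good, then $\Gamma_u\le\mathbb E[\Xi|U=u]$.
- If $\lambda_u\in[\Lambda,C_0\Lambda]$ but $u$ is not good, then $\Gamma_u\le-\min(\kappa,1)\sqrt\Lambda+\frac12\ln(4\pi\Lambda)\le-B$.
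- If $\lambda_u\notin[\Lambda,C_0\Lambda]$, then $\Gamma_u\le\frac12\ln(4\pi\Lambda)\le-B+\ln\Lambda$.

Therefore,
$$\sum_up_u\Gamma_u\le\mathbb E\max(\Xi,-B)+\mathbb P\big[\lambda_U\notin[\Lambda,C_0\Lambda]\big]\ln\Lambda .$$
Apply (19), and note that $\mathbb E\max(V,-B)\to\gamma$ as $B\to\infty$. This proves (9). ∎

## V. Proof of the General Case Theorem

We regard each value of the advice as a prediction strategy, and express its profit as a sum of scores of the input letters. The definition of $\eta$ turns the exponential of this sum into a supermartingale, which already gives the bound $\eta L$. Because the strategy sees only the noisy past, the sum retains fluctuations of order $\sqrt L$, and this costs $\frac\eta2\ln L$. Strategies that bet on disjoint blocks match the resulting bound.

Constants in this section depend only on $P$, $W$ and $\ell$. Put $a_0:=L-\frac12\ln L$. For $q$ of the form $RW$, define
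$$z_q(x):=\frac1\eta\sum_yW(y|x)\,[\ell(y,\pi)-\ell(y,q)].$$
Properness gives $\sum_yq(y)\ell(y,q)\le\max_y\ell(y,\pi)$. Since $\ell\ge0$ and $q(y)\ge\min W>0$, we have $|z_q|\le b$ for a constant $b$.

Properness also gives $\mathbb E_{R'}z_q\le g(R'W)/\eta\le D(R'\|P)$ for every input law $R'$. Choosing $R'$ proportional to $Pe^{z_q}$, we obtain
$$\mathbb E_Pe^{z_q}\le1. \tag{20}$$

*Proof of the upper bound in (7).* The law of $Y_k$ given $U=u$ and $Y^{k-1}$ has the form $RW$. Let $z_{u,k}$ be its score, and let $Z_u=\sum_kz_{u,k}(X_k)$. Given $(X^n,Y^{k-1})$, the letter $Y_k$ has law $W(\cdot|X_k)$. Hence
$$\mathsf G(f)=\eta\,\mathbb EZ_U\le\eta\,\mathbb E\max_uZ_u .$$

Fix $u$. Let $\omega_k=\max z_{u,k}-\min z_{u,k}$ and $V=\sum_k\omega_k^2$. The function $z_{u,k}$ is determined by $Y^{k-1}$, and $X_k$ is independent of $(X^{k-1},Y^{k-1})$. Given this past, (20) shows that $e^{z_{u,k}(X_k)}$ has mean at most $1$, and second moment at most $1+e^{2b}\omega_k^2$. With $C=e^{2b}$, it follows that
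$$\mathbb Ee^{Z_u}\le1,\qquad\mathbb Ee^{2Z_u-CV}\le1 .$$
For $a\ge a_0$, the second inequality gives
$$\mathbb P[Z_u>a,\ V\le L/(2C)]\le e^{-2a+L/2}\le e^{-a}/\sqrt L .$$

Next, condition on a value of $Y^n$ for which $V>L/(2C)$. The functions $z_{u,k}$ are now fixed, and the $X_k$ are independent. Their probability masses are bounded below by a positive constant, and they remain so after tilting by $e^{z_{u,k}}$. Under the tilted law, $Z_u$ thus has variance $\sigma^2\ge cV$ for a constant $c>0$, and its third absolute central moments add up to at most $2b\sigma^2$. Lemma 12 gives
$$\mathbb P[Z_u>a|Y^n]\le\frac{C'e^{-a}}{\sqrt L}\,\mathbb E[e^{Z_u}|Y^n].$$
Averaging, and adding the two cases, we get $\mathbb P[Z_u>a]\le(C'+1)e^{-a}/\sqrt L$. By the union bound,
$$\mathbb P[\max_uZ_u>a]\le(C'+1)e^{a_0-a}\qquad(a\ge a_0).$$
Hence $\mathbb E\max_uZ_u\le a_0+C'+1$. ∎

*Proof of the lower bound in (7).* Choose $R\ne P$ with $g(RW)\ge(1-1/L)\eta D(R\|P)$. Define
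$$z=z_{RW},\qquad\zeta=-\ln\mathbb E_Pe^z\in[0,b],\qquad h=z+\zeta,\qquad R'=Pe^h .$$
Then
$$D(R\|R')+\zeta=D(R\|P)-\mathbb E_Rz\le D(R\|P)/L .$$
On a finite alphabet, $D(\cdot\|P)\asymp\|\cdot-P\|_1^2$. Pinsker's inequality therefore gives $\|R-R'\|_1^2=O(\|R-P\|_1^2/L)$. For large $L$, it follows that $D':=D(R'\|P)\asymp D(R\|P)$, and that $\zeta=O(D'/L)$.

The function $h$ is bounded and takes both signs. So $D'$, $D(P\|R')$, $\operatorname{Var}_Ph$ and $\operatorname{Var}_{R'}h$ are all of the order of $(\max h-\min h)^2$.

Take $M$ blocks of length $N=\lceil a_0/D'\rceil$. Let $T_u$ be the sum of $h(X_k)$ over block $u$, and let $U=\arg\max_uT_u$. Consider the predictor that announces $RW$ inside block $U$ and $\pi$ elsewhere. By properness, $\mathsf G(f)$ is at least the gain of this predictor, so
$$\mathsf G(f)\ge\eta\big(\mathbb E\max_uT_u-N\zeta\big)=\eta\,\mathbb E\max_uT_u-O(1).$$

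Under $R'^{\,N}$, the sum $T_1$ has mean $\mu=ND'=a_0+O(1)$ and variance $\sigma^2\asymp L$. Its third absolute central moments add up to at most $2b\sigma^2$. By Lemma 11, there is a constant $y_0$ such that, under this law, $T_1$ falls in any given subinterval of $[\mu-\sigma,\mu]$ of length $y_0$ with probability at least $1/\sigma$. Changing measure, for $y_0\le y\le\sigma$,
$$\mathbb P[T_1>\mu-y]\ge e^{-(\mu-y+y_0)}/\sigma\ge ce^y/M .$$
The blocks are independent, so $\mathbb P[\max_uT_u\le\mu-y]\le\exp(-ce^y)$. Under $P^N$ we have $\|\mu-T_1\|_2=O(L)$. By the Cauchy–Schwarz inequality,
$$\mathbb E(\mu-\max_uT_u)_+\le y_0+\int_{y_0}^\sigma\exp(-ce^y)\,dy+O(L)\exp(-ce^\sigma/2)=O(1).$$
Thus $\mathsf G(f)\ge\eta a_0-O(1)$. ∎

## VI. Discussion and Open Problems

With one bit of advice, the best function depends on the loss and, by the evidence of [10], on the noise. With many bits, the functions $\mathsf{Plu}_{M,N}$, which depend on neither, are optimal up to $o(1)$ for every loss covered by Corollary 2. Theorem 3 shows that the correction $-\frac\eta2\ln\ln M$ is a general feature of prediction from noisy data.

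Our results are asymptotic in $M$. The proof of (5) gives no rate for the $o(1)$ term, and it does not determine $\mathsf I_M(\rho)$ for any fixed $M$. Is $\mathsf I_M(\rho)$ exactly the limiting information of plurality once $M$ is large enough? This would be an information-theoretic counterpart of the standard simplex conjecture [17]. A weaker question is whether every function within $o(1)$ of the optimum is close to the $\arg\max$ of $M$ affine forms.

The expansion (4) cannot be uniform as $\rho\to1$, since it exceeds $\rho^2\ln M$ when $1-\rho^2$ is much smaller than $1/\ln M$. The constant term in Theorem 3 is also open in general. When $\eta$ is attained at some $R\ne P$, the natural scores are not small, and the Gaussian approximation in Lemma 10 is no longer available.

## Appendix A. Miscellaneous Proofs

*Proof of Lemma 5.* Give coordinate $k$ its own squared correlation $t_k$. Write $Y$ for the output, and $Y_{-k}$ for the output with coordinate $k$ removed. Both $X_k$ and $Y_k$ are fair bits independent of $Y_{-k}$. Therefore
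$$I(U;X_k|Y_{-k})=\mathbb E\,\mathsf d(m_k),\qquad I(U;Y_k|Y_{-k})=\mathbb E\,\mathsf d(\sqrt{t_k}\,m_k).$$
Neither $I(U;Y_{-k})$ nor the law of $m_k$ depends on $t_k$. We differentiate $I(U;Y)=I(U;Y_{-k})+I(U;Y_k|Y_{-k})$ in $t_k$, set all the parameters equal to $t$, and sum over $k$. By (3),
$$-H'(t)=\sum_k\sum_{j\ge1}\frac{jt^{j-1}\,\mathbb Em_k^{2j}}{2j(2j-1)} .$$
Given $X_k$, the bit $Y_k$ is independent of $(U,Y_{-k})$. So the chain rule gives
$$I(U;X_k|Y)=\mathbb E\,\mathsf d(m_k)-\mathbb E\,\mathsf d(\sqrt t\,m_k)=\sum_{j\ge1}\frac{(1-t^j)\,\mathbb Em_k^{2j}}{2j(2j-1)} .$$
The difference $1-t^j-j(1-t)t^{j-1}=(1-t)\sum_{i=0}^{j-1}(t^i-t^{j-1})$ is nonnegative, and equals $(1-t)^2$ for $j=2$. This proves (8).

Finally, Bayes' rule gives
$$\mathbb E[X_k|U,Y]-\sqrt t\,Y_k=\frac{(1-t)m_k}{1+\sqrt t\,m_kY_k},$$
whose absolute value is at most $(1+\sqrt t)|m_k|$. ∎

*Proof of Lemma 6.* There are at most $M$ values of $U$, so $\mathbb P[\lambda^{(t)}>L+y]\le e^{-y}$ for every $t$ and $y\geq 0$. This handles the event $\lambda^{(t)}>2L$.

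It also gives $\mathbb E(\lambda^{(0)}-L)_+\le1$. Since $\mathbb E\lambda^{(0)}=H(U)\ge L-\sqrt L$, we get $\mathbb E(L-\lambda^{(0)})_+\le\sqrt L+1$. With $\varepsilon=L^{-1/4}$, Markov's inequality gives
$$\mathbb P[\lambda^{(0)}<(1-\varepsilon)L]=O(L^{-1/4}).$$

It remains to consider values $u$ with $p_u:=\mathbb P[U=u]\le e^{-(1-\varepsilon)L}$. Let $\psi(y^n)=\mathbb P[U=u|Y_t^n=y^n]$. By Lemma 13,
$$\mathbb P[\lambda^{(t)}<\Lambda_t\,|\,U=u]\le\frac{e^{\varepsilon\Lambda_t}}{p_u}\,\mathbb E\,\psi(Y_t^n)^{1+\varepsilon}\le e^{\varepsilon\Lambda_t}p_u^{\varepsilon(1-t)/(1+t\varepsilon)} .$$
Since $(1-\varepsilon)/(1+t\varepsilon)\ge1-2\varepsilon$, the right side is at most $\exp(-\varepsilon^2(1-t)L)\le\exp(-(1-\rho^2)\sqrt L)$. ∎

*Proof of Lemma 8.* The bound $d\ge\delta^2/2$ is Pinsker's inequality. We have $\mu_1/\mu_0=1+\xi$, where $\xi(x)=\delta x/(1+bx)$. Under $\mu_0$, $\xi$ has mean $0$ and second moment $\chi=\delta^2/(1-b^2)$.

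If $|\delta|\le(1-\rho)/2$, then $|\xi|\le\frac12$ and $z=\xi-\xi^2/2+O(|\delta|^3)$. Up to errors $O(|\delta|^3)$, the mean of $z$ is then $\chi/2$ under $\mu_1$ and $-\chi/2$ under $\mu_0$, and its variance is $\chi$ under both. All the claims follow in this range.

If $|\delta|>(1-\rho)/2$, it is enough that the first three absolute moments of $z$ under $\mu_1$ be bounded. This holds because $y|\ln y|^j$ is bounded on $(0,2/(1-\rho)]$ for $j\le3$. ∎

*Proof of Lemma 9.* By continuity, we may assume that the covariance matrix $\Sigma$ is nonsingular. With inequalities between vectors taken coordinatewise, define
$$\Psi(\theta)=\mathbb P[G\le\theta],\qquad w_j=\partial_j\ln\Psi(\theta)>0,\qquad m_j=\mathbb E[G_j|G\le\theta].$$
The density $p$ of $G$ satisfies $xp(x)=-\Sigma\nabla p(x)$. Integrating over $\{x\le\theta\}$ gives $m=-\Sigma w$. Hence
$$\sum_jw_jm_j=-w^{\mathsf T}\Sigma w\le0. \tag{21}$$

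We next bound $m_j$ from below in terms of $w_j$. Given $G\le\theta$, the variable $G_j$ has density
$$h(y)=\varphi(y)\,\mathbb P[G_i\le\theta_i\ \forall i\ne j\,|\,G_j=y]/\Psi(\theta),\qquad y\le\theta_j .$$
Thus $h(\theta_j)=w_j$, and $h/\varphi$ is log-concave by Lemma 16.

The function $r:=\varphi/\Phi$ is a decreasing bijection from $\mathbb R$ onto $(0,\infty)$. Choose $x_j$ with $r(x_j)=w_j$, and let
$$h_0(y)=\varphi(y-\theta_j+x_j)/\Phi(x_j),\qquad y\le\theta_j .$$
This is a probability density with mean $\theta_j-x_j-r(x_j)$, and $h_0(\theta_j)=w_j$.

The function $\ln(h/h_0)$ is concave and vanishes at $\theta_j$. So either $h=h_0$, or the set $\{h\ge h_0\}$ is an interval $[y_0,\theta_j]$. In the latter case $(y-y_0)(h-h_0)\ge0$ everywhere, and we integrate this inequality. In both cases,
$$m_j\ge\theta_j-x_j-r(x_j).$$
Together with (21), this gives $\sum_jw_j(x_j+r(x_j)-\theta_j)\ge0$. Therefore
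$$\sum_j\frac{w_j}{\theta_j}\le\sum_jr(x_j)\Big(x_j+r(x_j)-\theta_j+\frac1{\theta_j}\Big). \tag{22}$$

We claim that, for all sufficiently large real $\theta$,
$$\sup_x\ r(x)\Big(x+r(x)-\theta+\frac1\theta\Big)\le(1+\varepsilon)\frac{\varphi(\theta)}\theta. \tag{23}$$
The function $x+r(x)$ is increasing, since its derivative is the variance of a truncated normal law. For large $\theta$ we have $r(\theta-2/\theta)<1/\theta$. So the expression in (23) is negative when $x\le\theta-2/\theta$.

For $x=\theta+y/\theta$ with $y\ge-2$, we have $r(x)\le(1+o(1))\varphi(\theta)e^{-y}$ uniformly in $y$. The expression is then at most
$$(1+o(1))\frac{\varphi(\theta)}\theta\,e^{-y}(y+1)_++O(\varphi(\theta)^2).$$
Since $e^{-y}(y+1)\le1$, this proves (23).

Finally, move the thresholds along $\theta_j(s)=(\theta_j^2+2s)^{1/2}$ for $s\ge0$, so that $\theta_j'(s)=1/\theta_j(s)$. By (22) and (23),
$$\frac d{ds}\ln\Psi(\theta(s))=\sum_j\frac{w_j}{\theta_j(s)}\le-(1+\varepsilon)\frac d{ds}\sum_j\bar\Phi(\theta_j(s)).$$
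Integrating over $[0,\infty)$ proves the lemma. ∎

## Appendix B. Useful Results

**Lemma 11 (Berry–Esseen [18, Ch. XVI.5]).** *Let $T$ be a finite sum of independent variables, with mean $\mu$ and variance $\sigma^2>0$. Let $\beta$ be the sum of their third absolute central moments. Then, for an absolute constant $C_{\rm BE}$,*
$$\sup_x\big|\mathbb P[T\le x]-\Phi((x-\mu)/\sigma)\big|\le C_{\rm BE}\,\beta/\sigma^3 .$$

**Lemma 12 (cf. [19, Lemma 47]).** *Let $T$ be a finite sum of independent variables, each taking finitely many values in $[-\infty,\infty)$, with $\mathbb Ee^T>0$. Let $\sigma>0$ and $\beta$ be as in Lemma 11, but computed under the tilted law $d\widetilde{\mathbb P}=e^Td\mathbb P/\mathbb Ee^T$. Then, for all real $a$,*
$$\mathbb P[T>a]\le e^{-a}\,\mathbb E[e^T]\Big(\frac1{\sigma\sqrt{2\pi}}+\frac{2C_{\rm BE}\beta}{\sigma^3}\Big).$$

*Proof.* The left side equals $e^{-a}\,\mathbb E[e^T]\int_0^\infty e^{-y}\,\widetilde{\mathbb P}[a<T\le a+y]\,dy$. Apply Lemma 11 inside the integral. ∎

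**Lemma 13 (Hypercontractivity [20, Ch. 10]).** *Let $A\subset\{-1,1\}^n$ have uniform measure $p$, and let $\psi(y^n)=\mathbb P[X^n\in A|Y_t^n=y^n]$. For $\varepsilon>0$,*
$$\mathbb E\,\psi(Y_t^n)^{1+\varepsilon}\le p^{(1+\varepsilon)/(1+t\varepsilon)}.$$

**Lemma 14 ([21]).** *On Polish spaces, relative entropy is jointly lower semicontinuous under weak convergence. Hence mutual information is lower semicontinuous under weak convergence of the joint law.*

**Lemma 15 ([22, §28.6]).** *The maximum $G_*$ of $M$ independent standard normal variables satisfies, with $L=\ln M$,*
$$\mathbb EG_*=\sqrt{2L}-\frac{\ln(4\pi L)-2\gamma}{2\sqrt{2L}}+o(L^{-1/2}),\qquad\operatorname{Var}G_*=O(1/L).$$

**Lemma 16 (Prékopa [23]).** *The joint distribution function of a random vector with a log-concave density is log-concave.*
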